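\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\setlist{noitemsep}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}

\title{A short proof of a lower bound on the order of the largest induced linear forest in triangle-free planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dross, Montassier and Pinlou showed that a triangle-free planar graph with $n$ vertices and $m$ edges contains an induced linear forest of order at least $\frac{9n-2m}{11}$. We give a short, self-contained proof, in which planarity serves only to exclude $K_{3,3}$ as a subgraph. The argument also raises their bound in terms of $n$ alone from $\frac{5n+8}{11}$ to $\frac{6n+8}{13}$.
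\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{linear forest} is a disjoint union of paths, and $\ell(G)$ denotes the largest order of an induced linear forest in a graph $G$.

Much of the work on induced forests in planar graphs goes back to a conjecture of Albertson and Berman~\cite{AB}, according to which such a forest can always cover half of the vertices. Jung~\cite{Jung} and Makarov~\cite{Makarov} recently found counter-examples, while Borodin's acyclic colouring theorem~\cite{Borodin} guarantees two fifths. More is true in the absence of triangles, where Le~\cite{Le} obtained five ninths.

For linear forests, a theorem of Poh~\cite{Poh} gives $\ell(G)\ge \frac n3$ for planar graphs of order $n$, and Chappell conjectured that $\ell(G)\ge\frac{4n}{9}$ (see~\cite{DMP}). Pelsmajer~\cite{Pelsmajer} settled the outerplanar case, where the right proportion is four sevenths. Joret and Petit~\cite{JP} determined the best bounds for general graphs that are sums of a function of the degrees. Dross, Montassier and Pinlou~\cite{DMP} confirmed Chappell's conjecture for triangle-free planar graphs, by proving the planar case of the following theorem.

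\begin{theo}\label{main}
Let $G$ be a triangle-free graph of order $n$ and size $m$ with no $K_{3,3}$ subgraph, for instance a triangle-free planar graph. Then $\ell(G)\ge\frac{9n-2m}{11}$.
\end{theo}

Equality holds for $K_{2,3}$, and the bound fails for $K_{3,3}$, since $\ell(K_{2,3})=\ell(K_{3,3})=3$.

The proof in~\cite{DMP}, which is the only earlier one we know of, develops three kinds of \emph{chains}, each with its own case analysis. It uses them to show that a minimal counter-example has only vertices of degree $3$ and $4$, and that those of degree $3$ are independent. It then analyses $4$-cycles and $4$-faces at length, and concludes by a count based on Euler's formula.

We aim for the same degree structure, and simplify the argument in two ways. First, one lemma about pendant vertices (Lemma~\ref{leaf}) replaces the three chain lemmas. It is a sharpened form of the lemma on simple chains in~\cite{DMP}, and the sharpening makes double chains unnecessary. Second, the degree structure already yields a contradiction. If there are $n_3$ vertices of degree $3$, then $9n-2m=5n+n_3$. These vertices are independent, so $\ell(G)\ge n_3$, and a maximum cut gives $\ell(G)\ge\frac n2$ (Lemma~\ref{half}). The theorem is a weighted average of these two bounds, so faces never need to be examined.

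The inequality in Lemma~\ref{half} is known: it follows from the partition theorems of Kostochka~\cite{Kostochka} and of Matsumoto~\cite{Matsumoto} (see also~\cite{Kogan}). We include a direct proof, which starts from Lov\'asz's use of maximum cuts~\cite{Lovasz}. Thus the proof of Theorem~\ref{main} relies on no outside result.

Averaging once more gives the following corollary. Its first bound is the one in~\cite{DMP}, and its second bound is larger as soon as $n>16$.

\begin{cor}
Every triangle-free planar graph $G$ of order $n\ge2$ satisfies $\ell(G)\ge\frac{5n+8}{11}$ and $\ell(G)\ge\frac{6n+8}{13}$.
\end{cor}

\begin{proof}
We first show that every triangle-free planar graph satisfies $13\ell(G)\ge 10n-2m$, where $m$ is its size. Deleting a vertex of degree at least $5$ does not increase the left-hand side and does not decrease the right-hand side, so we may assume that the maximum degree is at most $4$. Then Theorem~\ref{main} and Lemma~\ref{half} give $11\ell(G)+2\ell(G)\ge(9n-2m)+n$, as required.

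For $n\ge3$, substitute $m\le 2n-4$ in Theorem~\ref{main} and in this inequality. The case $n=2$ is trivial.
\end{proof}

The coefficient of $n$ cannot exceed $\frac12$, because there are triangle-free planar graphs with $\ell(G)=\lceil \frac n2\rceil+1$ for all $n\ge2$~\cite{DMP}.

\section{Proof of Theorem~\ref{main}}

We write $|H|$ and $\|H\|$ for the order and the size of a graph $H$, and $H[S]$ for the subgraph induced by $S$. A \emph{$d$-vertex} has degree $d$, and a \emph{$d^-$-vertex} has degree at most $d$. A \emph{claw} is a copy of $K_{1,3}$. Define the \emph{surplus} of $H$ by
\[
s(H)=11\,\ell(H)-9|H|+2\|H\|.
\]
Theorem~\ref{main} asserts that the surplus is non-negative. We bound it by removing vertices one at a time, using two kinds of \emph{moves}, each of which has a \emph{score}. Degrees are taken in the graph present at the time of the move.

\begin{itemize}
\item Any vertex may be \emph{discarded}. Discarding a $d$-vertex scores $2d-9$, that is $-5$, $-3$, $-1$ for $d=2$, $3$, $4$.
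\item A $0$-vertex may be \emph{collected}, with score $2$. A $1$-vertex whose neighbour is a $2^-$-vertex may be \emph{collected}, with score $4$.
\end{itemize}

\begin{obs}\label{moves}
If moves of total score $t$ transform $H$ into $H'$, then $s(H)\ge t+s(H')$.
\end{obs}

\begin{proof}
It suffices to consider one move, removing a $d$-vertex $v$. We have
\[
s(H)-s(H-v)=11\bigl(\ell(H)-\ell(H-v)\bigr)+2d-9,
\]
and $\ell(H)\ge\ell(H-v)$. If $v$ may be collected, then adding $v$ to an induced linear forest of $H-v$ gives an induced linear forest of $H$, so $\ell(H)\ge\ell(H-v)+1$.
\end{proof}

Suppose that Theorem~\ref{main} fails, and let $G$ be a counter-example of minimum order. Then $s(G)<0$, while every proper induced subgraph of $G$, including the empty graph, has non-negative surplus. The surplus is additive over components, so $G$ is connected. Its maximum degree is at most $4$, since discarding a vertex of larger degree has a positive score.

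We use Observation~\ref{moves} below without further mention. We also use the fact that two neighbours of a vertex are non-adjacent, so that removing one does not change the degree of the other.

\begin{lemm}\label{leaf}
Let $H$ be an induced subgraph of $G$, possibly $G$ itself, and let $u$ be a $1^-$-vertex of $H$. Then $s(H)\ge1$. Moreover, if $u$ is adjacent to a $3^-$-vertex $v$ of $H$, then $s(H)\ge3$, and $s(H)\ge4$ unless the component of $H$ containing $v$ is a claw.
\end{lemm}

\begin{proof}
We use induction on $|H|$, and write $d$ for the degree in $H$. If $u$ is isolated, collecting it gives $s(H)\ge2$. Otherwise let $v$ be its neighbour. If $d(v)=4$, discarding $v$ and collecting $u$ gives $s(H)\ge-1+2=1$. If $d(v)\le2$, collecting $u$ gives $s(H)\ge4$.

Now let $d(v)=3$, and let $x$ and $y$ be the other neighbours of $v$, with $d(x)\le d(y)$.
\begin{itemize}
\item If $d(y)=1$, the component of $v$ is a claw. Discard $v$ and collect $u$, $x$, $y$. This gives $s(H)\ge-3+2+2+2=3$.
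\item If $d(y)=2$, discard $y$, then collect $u$ and $v$. Now $x$ is a $1^-$-vertex, so by induction $s(H)\ge-5+4+4+1=4$.
\item If $d(x)\le3\le d(y)$, discard $y$ and collect $u$. Now $v$ is a $1$-vertex adjacent to the $3^-$-vertex $x$, so by induction $s(H)\ge-3+4+3=4$.
\item If $d(x)=d(y)=4$, discard $x$ and $y$, then collect $u$ and $v$. This gives $s(H)\ge-1-1+4+2=4$.\qedhere
\end{itemize}
\end{proof}

The next three lemmas describe the degrees in $G$.

\begin{lemm}\label{mindeg}
Every vertex of $G$ has degree $3$ or $4$.
\end{lemm}

\begin{proof}
By Lemma~\ref{leaf}, there is no $1^-$-vertex in $G$. Suppose that $v$ is a $2$-vertex, with neighbours $x$ and $y$ such that $d(x)\le d(y)$. One of the last three cases of the previous proof applies. The same moves, without the one that collects $u$ for a score of $4$, give $s(G)\ge-5+4+1$, or $s(G)\ge-3+3$, or $s(G)\ge-1-1+2$. In each case $s(G)\ge0$, a contradiction.
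\end{proof}

\begin{lemm}\label{cubic}
The graph $G$ is not $3$-regular.
\end{lemm}

\begin{proof}
Suppose that it is. Assume first that two vertices $p$ and $q$ have the same neighbours $x$, $y$, $z$. Let $x'$, $y'$, $z'$ be the respective neighbours of $x$, $y$, $z$ outside $\{p,q\}$. They are not all equal, as $G$ contains no $K_{3,3}$, so we may assume that $x'\notin\{y',z'\}$. Then $x'$, $y$, $z$ are three pairwise non-adjacent vertices. Discard them. The path $pxq$ is now a component, and we collect its vertices in order. Hence $s(G)\ge-9+4+4+2=1$, a contradiction.

So no two vertices have the same neighbours. Let $u_1\dots u_g$ be a shortest cycle, where $g\ge4$. It has no chord, so each $u_i$ has a neighbour $v_i$ outside it. The $v_i$ are distinct. Indeed, if $v_i=v_j$ with $i\ne j$, then there is a cycle of length at most $\frac g2+2$, which forces $g=4$. In that case $u_i$ and $u_j$ are opposite on the cycle and have the same neighbours.

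Let $X=\{v_1,\dots,v_{g-2},u_g\}$. The vertex $u_g$ has no neighbour in $X$. An edge $v_iv_j$ with $i<j\le g-2$ lies on a cycle of length $j-i+3$, so it can only be $v_1v_{g-2}$. Thus $G[X]$ has at most one edge, and discarding the vertices of $X$ scores at least $-3(g-1)-2$. In $G-X$, the vertex $u_1$ has degree $1$ and $u_2,\dots,u_{g-1}$ have degree $2$. Collect $u_1,\dots,u_{g-2}$ in order. Now $u_{g-1}$ is a $1$-vertex adjacent to a $3^-$-vertex, so Lemma~\ref{leaf} gives
\[
s(G)\ge-3(g-1)-2+4(g-2)+3=g-4\ge0,
\]
a contradiction.
\end{proof}

\begin{lemm}\label{indep}
The $3$-vertices of $G$ form an independent set.
\end{lemm}

\begin{proof}
Otherwise, the subgraph induced by the $3$-vertices has a component with at least two vertices. Since $G$ is connected and not $3$-regular, some vertex $u$ of this component is adjacent to a $4$-vertex $a$. It is also adjacent to a $3$-vertex $v$. Let $b$ be the third neighbour of $u$, and let $H=G-\{a,b\}$. In $H$, the vertex $u$ has degree $1$ and $v$ has degree $3$.

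Suppose that the component of $H$ containing $v$ is a claw, with leaves $u$, $x$, $y$. By Lemma~\ref{mindeg}, each of these leaves is adjacent in $G$ to both $a$ and $b$. Then $\{u,x,y\}$ and $\{v,a,b\}$ form a $K_{3,3}$, which is excluded. So $s(H)\ge4$ by Lemma~\ref{leaf}, and discarding $a$ and $b$ gives $s(G)\ge-1-3+4=0$, a contradiction.
\end{proof}

The last lemma does not depend on the choice of $G$.

\begin{lemm}\label{half}
Every triangle-free graph $H$ of maximum degree at most $4$ satisfies $\ell(H)\ge\frac12|H|$.
\end{lemm}

\begin{proof}
A \emph{maximum cut} is a partition $(A,B)$ of the vertices with as many edges as possible between $A$ and $B$. Both parts of a maximum cut induce graphs of maximum degree at most $2$, since a vertex with three or more neighbours in its own part could be moved to increase the cut. Take a maximum cut with $|B|$ minimum. Then $H[B]$ has maximum degree at most $1$, since a vertex of $B$ with two neighbours in $B$ could be moved to $A$ without decreasing the cut.

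The graph $H[A]$ is a disjoint union of paths and of some number $k$ of cycles, each of length at least $4$. Choose two non-adjacent vertices on each of these cycles, and let $X$ be the set of the $2k$ chosen vertices. The set $X$ is independent, and each of its vertices has two neighbours in $A$ and at most two in $B$. Hence $(A\setminus X,B\cup X)$ is also a maximum cut, and $H[B\cup X]$ is a disjoint union of paths and cycles. Each of its cycles contains at least two vertices of $X$, because it has length at least $4$ and $H[B]$ has no path on three vertices. So $H[B\cup X]$ has at most $k$ cycles.

Deleting one vertex from each cycle of $H[A]$ shows that $\ell(H)\ge|A|-k$. Doing the same in $H[B\cup X]$ shows that $\ell(H)\ge|B|+2k-k$. Adding the two inequalities gives $2\ell(H)\ge|H|$.
\end{proof}

Let $n$ and $m$ be the order and the size of $G$, and let $n_3$ be its number of $3$-vertices. We have $2m=4n-n_3$ by Lemma~\ref{mindeg}, $n_3\le\ell(G)$ by Lemma~\ref{indep}, and $n\le2\ell(G)$ by Lemma~\ref{half}. Therefore
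\[
9n-2m=5n+n_3\le10\,\ell(G)+\ell(G)=11\,\ell(G).
\]
So $G$ is not a counter-example, and Theorem~\ref{main} follows.\qed

\end{document}
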